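# Universal stretched-exponential atom loss in one-dimensional Bose gases at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stretched-exponential decay of the atom number has been reported in strongly correlated one-dimensional Bose gases. Its existing description is perturbative in the dissipation and relies on a factorization of correlation functions. Here we prove a stretched-exponential law from the full many-body master equation, for an array of tubes of random length that lose atoms at one end. The key step is an exact sum rule, which shows that a long tube empties at the single-atom rate for every repulsion up to the Tonks–Girardeau limit. For a suitable loss profile we obtain both the stretched exponent and the characteristic time in closed form. Neither depends on the interaction, the density or the temperature. The exponent in this setting measures the distribution of tube lengths and is independent of the anomalous dimension.

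---

Controlled atom loss has made ultracold gases a standard platform for open many-body physics [1]. The total atom number is the easiest observable to record in such experiments. Its time dependence is hard to calculate, because each loss event disturbs the remaining atoms and interactions redistribute the disturbance. Laws that hold at every interaction strength and to all orders in the dissipation are therefore rare.

Non-Hermitian linear response theory predicts a decay $\exp[-(t/\tau_0)^\alpha]$ with $\alpha=2\eta-1$, where $\eta$ is the anomalous dimension of the spectral function [2]. Zhao *et al.* observed stretched-exponential loss from an array of one-dimensional (1D) tubes and interpreted it in this way [3]. That formula is obtained by factorizing a first-order response and then exponentiating it. For uniform Markovian one-body loss at rate $\kappa$, however, the master equation gives exactly $N(t)=N(0)e^{-\kappa t}$ for any interaction [4,5]. This leaves open when the total atom number of an interacting gas does follow a stretched exponential, and what then fixes $\alpha$ and $\tau_0$.

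The 1D Bose gas with localized loss allows a rigorous answer. First, its interaction energy is local and positive. Second, its conservation laws for number, momentum and energy become exact balance laws under loss. Third, these laws can be combined into one quantity that controls the atom number. No Bethe ansatz solution of the dissipative dynamics and no assumption of local equilibrium is needed.

We consider a hard-wall tube $0<x<\ell$ with the Lieb–Liniger Hamiltonian [6] and one-body loss,

$$H=\int dx\left[\tfrac12\partial_x\Psi^\dagger\partial_x\Psi+\tfrac g2\Psi^{\dagger2}\Psi^2\right],\qquad 
\dot\rho=-i[H,\rho]+\int dx\,\kappa(x)\left[\Psi\rho\Psi^\dagger-\tfrac12\{\Psi^\dagger\Psi,\rho\}\right],\tag{1}$$

where $0<g\le\infty$. We set $\hbar=m=k_B=1$ and measure lengths in units of the width $d$ of the dissipation beam. The beam illuminates one end of the tube with the profile

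$$\kappa(x)=\sqrt3\,\operatorname{sech}^2x .\tag{2}$$

Its peak rate is $\sqrt3\,\hbar/md^2$ in physical units, which can take any value through the choice of $d$. Other profiles are treated below.

Our first result is an explicit bound. For **every** initial state with mean atom number $N_0$ and mean energy $E_0$, every $g$, every $\ell$ and all $t\ge0$,

$$N(t)\le16\,(N_0+E_0)\exp\left[-\frac{\sqrt3\,\pi^2\,t}{(\ell+5)^3}\right].\tag{3}$$

The rate in Eq. (3) is asymptotically exact. Let the gas start in grand-canonical equilibrium at chemical potential $\mu$ and temperature $T$. At $T=0$ this means a ground state of $H-\mu\hat N$ with $\mu>0$. For all sufficiently large $\ell$ and all $t\ge1$,

$$N(t)\ge\exp\left[-C\ell^{\,p}-\Gamma_\ell t\right],\qquad \Gamma_\ell=\frac{\sqrt3\,\pi^2}{\ell^3}\left[1+O(\ell^{-1})\right].\tag{4}$$

Here $p=1$ for $T>0$, $p=2$ for $T=0$, and $C$ depends only on $g,\mu,T$. The rate $\Gamma_\ell$ is that of the lowest single-atom mode. Thus no many-body state, however dense or correlated, can decay asymptotically more slowly than one atom, up to a relative correction $O(1/\ell)$ in the rate.

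The reason is a sum rule (see Materials and Methods). For one atom on a line, the operator $D=\partial_x+e^{i\pi/3}\tanh x$ maps the absorbing Schrödinger equation with profile (2) to a Hermitian one. This is a complex Darboux transformation [7], and it makes $\|D\psi\|^2$ a conserved quantity. For many atoms, we add twice the interaction energy to its second-quantized form. Repulsion then contributes to the time derivative only with a negative sign. The far wall adds a drain proportional to the pressure of the gas, which gives Eq. (3).

We now turn to an array of independent tubes with common $g,\mu,T$ and random lengths $\ell\ge1$, distributed as

$$\ln\operatorname{Prob}(\ell>s)=-[1+o(1)]\,(s/\ell_0)^\beta,\qquad s\to\infty.\tag{5}$$

Let $\bar N(t)$ be the mean atom number per tube. Our main result is that, for $\beta>p$ and $t\to\infty$,

$$\boxed{\ \bar N(t)=\bar N(0)\exp\Big\{-[1+o(1)]\Big(\frac t{\tau_0}\Big)^{\alpha}\Big\},\qquad \alpha=\frac{\beta}{\beta+3},\qquad \tau_0=\frac{\alpha(1-\alpha)^{(1-\alpha)/\alpha}}{\sqrt3\,\pi^2}\,\frac{m\ell_0^3}{\hbar d}\ }\tag{6}$$

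with units restored in $\tau_0$. Both parameters are independent of $g$, $\mu$ and $T$. Every $\alpha\in(1/4,1)$ occurs at $T>0$, and every $\alpha\in(2/5,1)$ occurs in the ground state. Changing $g$ changes the anomalous dimension of that ground state and leaves Eq. (6) unchanged.

The exponent is also robust against the strength and shape of the dissipation. Let $u>0$ be any twice continuously differentiable function with $|u''|\le Cu$ and $u\le Ce^{-c|x|}$. Take $\kappa(x)=\sum_iu(x-x_i)$ in a tube of any length $L$, where $0=x_0<x_1<\dots<x_J<x_{J+1}=L$ and the sum runs over $i\le J$. If all spacings lie between $1$ and $\ell$, then

$$N(t)+E(t)\le C\,(N_0+E_0)\,e^{-ct/\ell^3},\tag{7}$$

where $E$ is the mean energy and $c,C$ depend only on $u$. Atoms may cross the absorbers freely. For the array with $\kappa=u$, $T>0$ and any $\beta\ge1$, we obtain $e^{-C't^\alpha}\le\bar N(t)\le e^{-c't^\alpha}$ at late times, with the same $\alpha$.

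Stretched exponentials caused by rare loss-free regions are well known for a diffusing particle [8]. The corresponding $t^{1/4}$ law was found for a single quantum particle [9] and, recently, for linear photonic lattices [10]. Our average over lengths uses this mechanism. Relaxation rates of order $\ell^{-3}$ are also known for boundary-driven chains, from free-fermion solutions and numerics [11]. Li *et al.* recently summed the loss to all orders for one extended orbital of a Fermi gas [5]. They found the exponent $2\eta-1$ in the difference between the counts for two preparations, a signal of at most one atom. The new content here is the control of the entire interacting gas, uniformly in atom number and coupling and with the exact constant. Our method combines virial multipliers [12] with a modified energy of the kind used in hypocoercivity [13].

In conclusion, the total atom number of an interacting 1D Bose gas obeys a stretched-exponential law that can be derived without approximation. The result is theoretical and concerns late times, when most atoms have left. It uses localized loss, so it does not explain the curves measured in Ref. [3]. It does show that a stretched exponent alone cannot certify an anomalous dimension. The exact $\tau_0$ for general profiles remains open, as does a matching lower bound for a single disordered tube at finite density.

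## Materials and Methods

Throughout, $c$ and $C$ are positive constants that may change from line to line and never depend on $\ell$ or $t$.

<u>Balance laws</u>

Define the local densities

$$n=\langle\Psi^\dagger\Psi\rangle,\quad j=\operatorname{Im}\langle\Psi^\dagger\partial_x\Psi\rangle,\quad k=\langle\partial_x\Psi^\dagger\partial_x\Psi\rangle,\quad v=\tfrac g2\langle\Psi^{\dagger2}\Psi^2\rangle .$$

Then $N=\int n$ and $E=\int(k/2+v)$, with $v=0$ for $g=\infty$. The Cauchy–Schwarz inequality gives

$$k\ge\big[(\sqrt n)'\big]^2+j^2/n .\tag{8}$$

For smooth real functions $w$ and $a$, with $a$ vanishing at both walls, Eq. (1) implies

$$\begin{aligned}
\frac d{dt}\int wn&=\int w'j-\int\kappa wn,\\
\frac d{dt}\int aj&=\int a'(k+v)-\frac14\int a'''n-\int\kappa aj,\\
\frac{dE}{dt}&=-\int\kappa\Big(\frac k2+2v\Big)+\frac14\int\kappa''n .
\end{aligned}\tag{9}$$

The Supplementary Text derives these identities for all states of finite mean energy and atom number.

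<u>Exact sum rule</u>

Consider $\Phi=\int(wn+aj)+2E$. By Eq. (9),

$$\dot\Phi=\int(w'-\kappa a)j+\int(a'-\kappa)k+\int(a'-4\kappa)v+\int\Big(\frac{\kappa''}2-\frac{a'''}4-\kappa w\Big)n .\tag{10}$$

For the profile (2), set $r=\tanh\ell/\ell$ and choose

$$a=\sqrt3\,(\tanh x-rx),\qquad w=w_0+w_1,\qquad w_0=\frac{3\tanh^2x-1}{2},\qquad w_1=\sqrt3\,r\int_x^\infty y\,\kappa(y)\,dy .$$

The function $a$ vanishes at both walls. Direct differentiation gives

$$w'=\kappa a,\qquad a'=\kappa-\sqrt3\,r,\qquad a'''=\kappa''=4\kappa w_0 .$$

Equation (10) therefore becomes

$$\dot\Phi=-\sqrt3\,r\int(k+v)-3\int\kappa v-\int\kappa w_1n .\tag{11}$$

This identity is exact, and all three terms on the right are nonpositive.

<u>Upper bound on the atom number</u>

We first show that $\Phi$ controls $N$. Concavity of $\tanh$ gives $0\le a\le\sqrt3\tanh x$. Completing the square in $j$ with Eq. (8), and using $w_1,v\ge0$, we find

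$$\Phi\ge\int\Big\{\big[(\sqrt n)'\big]^2+\Big(\frac14-\frac34\operatorname{sech}^2x\Big)n\Big\}.$$

For real $f$ vanishing at both walls, integration by parts gives

$$\int\big(f'^2-2\operatorname{sech}^2x\,f^2\big)=\int\tanh^2x\,\big[(f/\tanh x)'\big]^2\ge0 .$$

Taking $f=\sqrt n$ shows that $\Phi\ge N/4$.

For the opposite direction, let $I=\int(k+v)$. Since $\int_0^\infty y\kappa\,dy=\sqrt3\ln2$, we have $w\le1+3r\ln2$, where $r\le\min(1,1/\ell)$. The Dirichlet Poincaré inequality for $\sqrt n$ gives $N\le\ell^2I/\pi^2$. Also $|\int aj|\le(3N\int k)^{1/2}$ and $2E\le2I$. Hence

$$\Phi\le\frac{\ell^2+(3\ln2+\sqrt3\,\pi)\ell+2\pi^2}{\pi^2}\,I\le\frac{(\ell+5)^2}{\pi^2}\,I,\qquad \Phi\le4(N+E).$$

Because $r\ge1/(1+\ell)$, Eq. (11) yields $\dot\Phi\le-\sqrt3\,\pi^2(\ell+5)^{-3}\Phi$. Integrating and using $N\le4\Phi$ proves Eq. (3).

<u>Average over tube lengths</u>

Write $\Lambda=\sqrt3\,\pi^2$. An elementary minimization gives

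$$\min_{s>0}\left[(s/\ell_0)^\beta+\Lambda t/s^3\right]=\frac{(\Lambda t/\ell_0^3)^\alpha}{\alpha^\alpha(1-\alpha)^{1-\alpha}}=(t/\tau_0)^\alpha,\tag{12}$$

attained at $s_*\propto t^{1/(\beta+3)}$.

In equilibrium $N_0+E_0\le C\ell$ (see Supplementary Text). We group the tubes by the integer part $i$ of their length and put $s_i=i+6$. For any $0<\delta<1/2$, Eqs. (3) and (5) give

$$\bar N(t)\le C_\delta\sum_{i\ge1}s_i\exp\left[-(1-\delta)(s_i/\ell_0)^\beta-\Lambda t/s_i^3\right]\le C'_\delta\,e^{-(1-2\delta)(t/\tau_0)^\alpha}.$$

The last step uses Eq. (12) and leaves the convergent sum $\sum_is_ie^{-\delta(s_i/\ell_0)^\beta}$.

For the lower bound, we keep only tubes with $s_*<\ell\le2s_*$. By Eq. (5), their fraction is $\exp\{-[1+o(1)](s_*/\ell_0)^\beta\}$. By Eq. (4), each contains on average at least $\exp\{-Cs_*^p-[1+o(1)]\Lambda t/s_*^3\}$ atoms. For $\beta>p$, the term $s_*^p$ is $o(t^\alpha)$. The two bounds match as $\delta\to0$, which proves Eq. (6).

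## Supplementary Text

<u>Derivation of the balance laws</u>

In the $\nu$-atom sector, let $Q_\nu$ be the form domain of $H$. It consists of symmetric $H^1$ functions that vanish at the walls, and also at coincident points if $g=\infty$. Put

$$\mathcal K=\sum_i\kappa(x_i),\qquad S_\nu(t)=e^{-it(H-i\mathcal K/2)} .$$

Since $\mathcal K$ is bounded on $Q_\nu$, the contraction semigroup $S_\nu$ is also strongly continuous on $Q_\nu$. The sector blocks of $\rho$ satisfy

$$\rho_\nu(t)=S_\nu(t)\rho_\nu(0)S_\nu^\dagger(t)+\int_0^tds\int dy\,\kappa(y)\,S_\nu(t-s)\Psi(y)\rho_{\nu+1}(s)\Psi^\dagger(y)S_\nu^\dagger(t-s).\tag{S1}$$

For $\psi\in Q_{\nu+1}$,

$$\int dy\,\langle\Psi(y)\psi,(H+1)\Psi(y)\psi\rangle\le(\nu+1)\langle\psi,(H+1)\psi\rangle .$$

A state with bounded atom number and finite energy therefore keeps a finite energy.

For an observable given by a bounded form $F$ on these domains, the dissipative part of its rate of change is

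$$\int dy\,\kappa(y)F(\Psi(y)\psi,\Psi(y)\psi)-\operatorname{Re}F(\psi,\mathcal K\psi).$$

Terms in which the loss acts on a spectator atom cancel. What remains is the substitution $\Psi\to-\kappa\Psi/2$ in each field factor in turn, and likewise for $\Psi^\dagger$. It gives the rates $-\kappa n$, $-\kappa j$, $-\kappa k-\kappa'n'/2$ and $-2\kappa v$ for $n$, $j$, $k$ and $v$. One integration by parts produces the dissipative terms of Eq. (9).

The Hamiltonian conserves $E$ and gives the usual continuity equation. The momentum law needs more care because the interaction is singular. Let $G=\sum_i[a(x_i)\partial_i+a'(x_i)/2]$, so that $\int aj=\langle-iG\rangle$. The unitary $U_s=e^{sG}$ applies the same diffeomorphism of the tube to every coordinate. It therefore preserves $Q_\nu$ and is strongly continuous there.

Let $h$ be the energy form and $h_s=h(U_s\,\cdot\,,U_s\,\cdot\,)$. A change of variables shows that $h_s$ is differentiable as a bounded form on $Q_\nu$, with

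$$\partial_sh_s(\psi,\psi)\big|_{s=0}=\int a'(k+v)-\frac14\int a'''n .$$

For $\psi$ in the operator domain of $H$,

$$\langle U_s\psi,H\psi\rangle-\langle H\psi,U_{-s}\psi\rangle=(h_s-h)(\psi,U_{-s}\psi).$$

Dividing by $s$ and letting $s\to0$ identifies the derivative above with $2\operatorname{Re}\langle H\psi,G\psi\rangle$. This is the Hamiltonian rate of change of $\langle-iG\rangle$.

All these rates are bounded forms on $Q_\nu$. The time-integrated identities thus extend by density to finite-energy states, and to the full evolution through Eq. (S1). A general initial state is handled by summing over its number sectors, since coherences between sectors do not enter these observables.

<u>Initial equilibrium state</u>

For periodic boundaries, $g>0$, $T>0$ and any $\mu$, the quantity $\ell^{-1}\ln Z$ converges to a finite limit, where $Z$ is the grand partition function [14]. Hard walls or a hard core only decrease $Z$. Therefore $1\le Z(T,\mu)\le e^{C\ell}$ for $\ell\ge1$. Jensen's inequality gives

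$$e^{(E_0/2+N_0)/T}\le\frac{Z(2T,2\mu+2)}{Z(T,\mu)},$$

and hence $N_0+E_0\le C\ell$.

A ground state of $H-\mu\hat N$ has $E_0\le\mu N_0$, so it contributes at least $e^{N_0}$ to $Z(1,\mu+1)$. The same bound follows. Moreover, $N_0\ge1$ once $\pi^2/2\ell^2<\mu$.

<u>Lowest single-atom mode</u>

Here $\kappa=u$ may be any of the profiles allowed in Eq. (7). Let $f$ solve $f''=-(q^2+i\kappa)f$ with $f(0)=0$ and $f'(0)=1$:

$$f(x)=\frac{\sin qx}{q}-i\int_0^x\frac{\sin q(x-y)}{q}\,\kappa(y)f(y)\,dy .\tag{S2}$$

Let $f_0$ denote the solution at $q=0$. For complex $|q|\le4/\ell$ and $x\le\ell$, Gronwall's inequality and the exponential decay of $\kappa$ give

$$|f|\le Cx,\qquad|f-f_0|\le Cx^3/\ell^2 .\tag{S3}$$

The limit $A_0=f_0'(\infty)$ is nonzero. Otherwise $f_0$ would be bounded and $\operatorname{Im}(\bar f_0f_0')$ would tend to zero, whereas it tends to $-\int_0^\infty\kappa|f_0|^2<0$.

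Expanding the sine in Eq. (S2) and using Eq. (S3), we obtain

$$qf(\ell)=A_0\sin q\ell+O(\ell^{-1}),\qquad f'(\ell)=A_0\cos q\ell+O(\ell^{-1}),\tag{S4}$$

uniformly for $|q\ell-\pi|\le1/2$. By Rouché's theorem, $f(\ell)$ has a zero at $q=\pi/\ell+O(\ell^{-2})$. At this $q$, the function $\varphi=f/\|f\|$ is an eigenfunction of $-\partial_x^2/2-i\kappa/2$ with eigenvalue $q^2/2$. It satisfies

$$\Gamma_\ell\equiv-\operatorname{Im}q^2=\int\kappa|\varphi|^2=O(\ell^{-3}),\qquad\int|\varphi'|^2=\operatorname{Re}q^2=\frac{\pi^2}{\ell^2}\left[1+O(\ell^{-1})\right].$$

For the profile (2), the sum rule (11) applied to this decaying mode reads

$$\Gamma_\ell\,\Phi[\varphi]=\sqrt3\,r\int|\varphi'|^2+\int\kappa w_1|\varphi|^2 .$$

Here $w_1=O(\ell^{-1})$ and $1-w_0=\sqrt3\,\kappa/2$, so $\Phi[\varphi]=1+O(\ell^{-1})$. This gives the value of $\Gamma_\ell$ in Eq. (4).

The one-atom generator is complex symmetric, so $\int\varphi\,S_1(t)\chi=e^{-iq^2t/2}\int\varphi\chi$ for every $\chi$. Dropping the positive source term in Eq. (S1), we find for $t\ge t_0$

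$$N(t)\ge e^{-\Gamma_\ell(t-t_0)}\,\langle\bar\varphi|\rho_1(t_0)|\bar\varphi\rangle .\tag{S5}$$

<u>Lower bound at finite temperature</u>

For $T>0$, the initial one-atom block is $\rho_1(0)=Z^{-1}e^{(\mu+\partial_x^2/2)/T}$. Jensen's inequality gives

$$\langle\bar\varphi|\rho_1(0)|\bar\varphi\rangle\ge Z^{-1}e^{(\mu-\operatorname{Re}q^2/2)/T}\ge e^{-C\ell}.$$

Equation (S5) with $t_0=0$ proves Eq. (4) for $p=1$.

<u>Lower bound at zero temperature</u>

A ground state with many atoms has no one-atom component, so the slow mode must be populated by the loss itself. We use the profile (2) and proceed in three steps.

*Positivity of the mode.* Write $f_0=Re^{i\vartheta}$. Its equation becomes

$$R''=\vartheta'^2R,\qquad R^2\vartheta'=-\int_0^x\kappa R^2 .$$

Thus $R/x$ is nondecreasing and at least $1$. It follows that $|\vartheta'|\le x^{-2}\int_0^xy^2\kappa\,dy$, and therefore

$$|\vartheta|\le\int_0^\infty y\kappa\,dy=\sqrt3\ln2<1.21 .$$

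Hence $\operatorname{Re}f_0\ge x/3$ and $\operatorname{Re}A_0\ge1/3$. By Eq. (S3), $\operatorname{Re}f\ge x/4$ on $[0,\delta\ell]$ for a small fixed $\delta$.

On $[\delta\ell,\ell]$, the loss is exponentially small. Integrating from the right wall and using Eq. (S4) gives

$$f(x)=\frac{A_0\ell}{\pi}\sin\frac{\pi(\ell-x)}{\ell}+O\!\left(\frac{\ell-x}{\ell}\right).$$

Since $\|f\|\le C\ell^{3/2}$, we conclude for large $\ell$ that

$$\operatorname{Re}\varphi(x)\ge c\,\ell^{-3/2}\Delta(x),\qquad\Delta(x)=\min(x,\ell-x).$$

*Overlap with the ground state.* Let $\psi(\mathbf y,x)\ge0$ be the normalized ground state of $N_0$ atoms, where $\mathbf y$ collects the first $N_0-1$ coordinates. Any $\chi\ge0$ vanishing at the walls obeys $\chi\le\sqrt\Delta\,\|\chi'\|$. Therefore

$$\int\chi^2\le\Big(\int\Delta\chi\Big)^{1/2}\Big(\int\chi^3/\Delta\Big)^{1/2}\le\ell^{3/4}\Big(\int\Delta\chi\Big)^{1/2}\|\chi'\|^{3/2}.$$

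We apply this to $\chi=\psi(\mathbf y,\cdot)$ and integrate over $\mathbf y$ with Hölder's inequality. Using $\|\partial_x\psi\|^2\le2E_0/N_0\le2\mu$, we get $\|\int\Delta\psi\,dx\|_{L^2(d\mathbf y)}\ge c\ell^{-3/2}$. The positivity of $\psi$ and $\operatorname{Re}\varphi$ then gives

$$\Big\|\int\varphi\,\psi\,dx\Big\|_{L^2(d\mathbf y)}\ge c\,\ell^{-3}.\tag{S6}$$

*Loss of all atoms but one.* Set $\varepsilon=\ell^{-9}$. For loss times $0<t_1<\dots<t_{N_0-1}<\varepsilon$, define

$$\Xi=S_1(\varepsilon-t_{N_0-1})\cdots S_{N_0-1}(t_2-t_1)\,S_{N_0}(t_1)\,\psi ,$$

where $S_\nu$ acts on the last $\nu$ coordinates. Iterating Eq. (S1) gives

$$\rho_1(\varepsilon)=N_0!\int d\mathbf t\int d\mathbf y\,\prod_i\kappa(y_i)\,|\Xi(\mathbf y,\cdot)\rangle\langle\Xi(\mathbf y,\cdot)| .$$

The energy of any subset of the atoms is at most $E_0$, so

$$\|(S_\nu(s)-1)\psi\|\le\sqrt{2sE_0}+CsN_0 .$$

Telescoping the product of contractions yields $\|\Xi-\psi\|\le C\ell\sqrt\varepsilon=C\ell^{-7/2}$. Equation (S6) therefore also holds for $\Xi$, with a smaller constant.

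The region of ordered loss times has volume $\varepsilon^{N_0-1}/(N_0-1)!$, and $\kappa\ge e^{-2\ell}$ throughout the tube. Since $N_0\le C\ell$,

$$\langle\bar\varphi|\rho_1(\varepsilon)|\bar\varphi\rangle\ge c\,\ell^{-6}\big(\varepsilon e^{-2\ell}\big)^{N_0-1}\ge e^{-C\ell^2}.$$

Equation (S5) with $t_0=\varepsilon$ proves Eq. (4) for $p=2$.

<u>General loss profiles</u>

Fix a smooth function $b\ge0$ with compact support in $(0,1)$ and $\int b=1$. On each cell $[x_i,x_{i+1}]$, define

$$a(x)=\frac{x_{i+1}-x_i}{\ell}\int_0^{x-x_i}b(y)\,dy-\frac{x-x_i}{\ell}.$$

This function is smooth, vanishes at all cell boundaries and satisfies $|a|\le1$. Since $u$ is positive and continuous, there is a constant $C_1$, depending only on $u$, such that

$$a'\le C_1\kappa-1/\ell,\qquad|a'''|\le C_1\kappa,\qquad|\kappa''|\le C_1\kappa .$$

Set $\epsilon=1/(2C_1+2)$ and

$$\tilde\Phi=E+(C_1+2)N+\epsilon\int aj .$$

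Because $|j|\le(n+k)/2$, we have $(N+E)/2\le\tilde\Phi\le C(N+E)$. The same inequality and Eq. (9) give

$$\frac{d\tilde\Phi}{dt}\le-\frac\epsilon\ell\int(k+v)-\int\kappa n .\tag{S7}$$

For $x$ in a cell and $y\in[x_i,x_i+1]$, Eq. (8) implies $n(x)\le2n(y)+2\ell\int_{x_i}^{x_{i+1}}k$. Integrating over $x$ and $y$ and summing over cells, we obtain

$$N\le C\ell\int\kappa n+2\ell^2\int k .$$

Together with $E\le\int(k+v)$, this bounds the right side of Eq. (S7) by $-c\tilde\Phi/\ell^3$. Equation (7) follows.

Finally, for an array with $\kappa=u$ and $T>0$, Eqs. (7) and (S5) give

$$e^{-C\ell-Ct/\ell^3}\le N(t)\le C\ell\,e^{-ct/\ell^3},$$

the lower bound holding for large $\ell$. The average over lengths in Materials and Methods then yields $e^{-C't^\alpha}\le\bar N(t)\le e^{-c't^\alpha}$ at late times for every $\beta\ge1$.
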